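**HIGHER SIGNATURES AND HIGHER-ORDER S-EQUIVALENCE OF KNOTS**

Claude

*Autonomous unpublished manuscript*

Abstract: Two knots are S-equivalent when they are related by Borromean surgeries with leaves in the commutator subgroup, and the Blanchfield form is a complete invariant of this relation. We show that when the leaves lie in the $n$th derived subgroup, for any $n\ge 2$, the higher-order Blanchfield forms are not complete invariants. The missing information includes a higher signature, which also obstructs symmetric grope cobordism of every height $h\ge 4$. We then classify knots under these surgeries by a spin bordism class and an action of a Wall group.

Our knots are smooth and oriented. They lie in oriented integral homology spheres and are taken up to orientation-preserving diffeomorphism. The exterior $E$ of a knot $K$ has its boundary parametrized by a meridian $\mu$ and a longitude $\ell$, and $\pi=\pi_1(E)$ is based on the boundary. The derived series is given by $\pi^{(0)}=\pi$ and $\pi^{(k+1)}=[\pi^{(k)},\pi^{(k)}]$. Fix $n\ge1$ and put
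$$\Gamma=\pi/\pi^{(n)},\qquad G=\pi/\pi^{(n+1)},\qquad A=\pi^{(n)}/\pi^{(n+1)}.$$
Then $A=H_1(\tilde E)$, where $\tilde E$ is the $\Gamma$-cover of $E$. These groups are torsion-free, by Strebel [17]. For $n=1$, $A$ is the Alexander module. For larger $n$ it is one of the higher-order Alexander modules, whose Blanchfield forms were studied by Cochran, Orr and Teichner [4] and by Cochran [2].

A *Borromean surgery*, in the sense of Matveev [12], is surgery on a standard framed link of six components in a genus three handlebody $H\subset E$. Three of the components form 0-framed Borromean rings in a ball. The other three, the leaves, go around the handles, and each leaf clasps one ring. We call the surgery an *$n$-null move* if the leaves represent elements of $\pi^{(n)}$. Two knots are *$S_n$-equivalent* if they are related by a sequence of such moves. We check below that this is an equivalence relation, and that it preserves $G$ and the linking form on $A$.

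The case $n=1$ is well understood. Naik and Stanford [14] showed that the doubled-delta move generates S-equivalence, and Garoufalidis and Rozansky [8] recast this in terms of 1-null moves. By Trotter [18], two knots are therefore $S_1$-equivalent exactly when their Blanchfield forms are isometric. Our first result is that this fails at every higher order, even if $G$ is included among the invariants.

**Theorem A.** For each $n\ge2$ there are knots $K_0,K_1,K_2,\dots$ in $S^3$, no two of them $S_n$-equivalent, with the following property. For each $j$ there is a degree one map from the exterior of $K_j$ to that of $K_0$ which is the identity on the boundary and induces isomorphisms on $\pi/\pi^{(n+1)}$ and on homology with $\mathbb Z\Gamma$ coefficients.

Such a map respects Poincaré duality, so it is an isometry of the Blanchfield forms over $\pi/\pi^{(m)}$ for all $m\le n$. The knots are distinguished by an eight-dimensional characteristic class of a family of hermitian forms, in the manner of Lusztig [11]. This invariant is akin to Weinberger's higher $\rho$-invariants [20].

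Conant and Teichner [5, Section 1.6] asked for invariants of knots modulo symmetric grope cobordism in $S^3$ of height $h\ge4$. Cochran [2] obtained such invariants from the higher-order modules. Theorem A gives obstructions of a different kind at each of these heights.

**Corollary B.** Let $h\ge4$ and $n=h-2$. No two of the knots in Theorem A cobound an embedded symmetric grope of height $h$ in $S^3$.

To describe $S_n$-equivalence in general, fix $K$. A *marked knot* is a knot $K'$ with an isomorphism $\pi'/\pi'^{(n+1)}\to G$ preserving $\mu$ and $\ell$. Let $\mathcal S$ be the set of marked knots modulo $n$-null moves, where the marking is carried along by each move. Give every knot exterior the spin structure of its homology sphere. Then $E'\cup-E$ is a closed spin manifold with a map to $BG$, and it defines a class
$$\beta(K')\in\Omega_3^{\rm spin}(BG)\,/\,{\rm image}\ \Omega_3^{\rm spin}(BA).$$
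By a *form* we mean an invertible matrix over $\mathbb Z\Gamma$ of the shape $\nu+\nu^*$. The Wall group $L_4(\mathbb Z\Gamma)$ consists of forms up to congruence and addition of hyperbolic forms.

**Theorem C.** The function $\beta$ is well defined on $\mathcal S$. The group $L_4(\mathbb Z\Gamma)/L_4(\mathbb Z)$ acts on $\mathcal S$, and its orbits are exactly the nonempty fibers of $\beta$.

For $n=1$ this group is trivial, by Shaneson [16]. For $n\ge2$ the knots of Theorem A lie in a single infinite orbit. We do not compute the stabilizers in general.

The bordism argument for Theorem C follows Cochran, Gerges and Orr [3]. The closest earlier use of Witt groups is that of Garoufalidis and Levine [7], for homology equivalences onto a fixed 3-manifold.

The action is defined by surgery. Let $L\subset E$ be a framed link whose components represent elements of $\pi^{(n+1)}$. Their lifts to $\tilde E$ are null-homologous, so a choice of lifts gives a hermitian matrix
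$$\lambda_{ij}=\sum_{g\in\Gamma}{\rm lk}(\tilde L_i,g\tilde L_j)\,g,$$
with the framings used on the diagonal. We call $L$ *admissible* if $\lambda$ is a form. Since $\Gamma$ has no involutions, this means that $\lambda$ is invertible and the framings are even. We shall see that surgery on $L$ then yields a marked knot $K_L$.

We need an equivariant version of the theorem of Matveev [12] and Murakami and Nakanishi [13] on linking numbers. For related statements see [7] and Garoufalidis and Kricker [6].

**Theorem D.** If $L$ and $L'$ are admissible links with the same matrix, then $K_L=K_{L'}$ in $\mathcal S$.

Four facts will be used in the proofs.

(1) The *Lagrangian* of an integral homology handlebody $X$ is the kernel of $H_1(\partial X)\to H_1(X)$. Borromean surgery takes a homology handlebody to one with the same Lagrangian. Conversely, two homology handlebodies with the same boundary and the same Lagrangian are related by Borromean surgeries in their interiors. This is due to Habegger; see Auclair and Lescop [1].

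(2) Let $f:\pi'\to G$ be onto, put $N=f^{-1}(A)$, and suppose that $H_1(N)\to A$ is an isomorphism. Then $N=\pi'^{(n)}$ and $f$ induces $\pi'/\pi'^{(n+1)}\cong G$. Indeed, $\ker f=[N,N]$, and the subgroup $\pi'^{(n)}$ of $N$ maps onto $A$. Hence $N/\pi'^{(n)}$ is both perfect and solvable, and so is trivial.

Suppose that an $n$-null move replaces $H$ by $H'$. The surjection $\pi_1(E-H)\to G$ extends over $H'$ through $H_1(H')=H_1(H)\to A$. Since $H$ lifts to $\tilde E$, the Mayer–Vietoris sequence shows that the hypothesis of (2) holds. Thus the move carries markings to markings. A surface which can be capped off in a lift of $H$ can also be capped off in the corresponding lift of $H'$, so linking numbers in the cover are preserved. Finally, $\pi_1(H')$ maps into the new $n$th derived subgroup, so by (1) the move can be undone by $n$-null moves.

(3) Let $L$ have components in $\pi^{(n+1)}$ and matrix $\lambda$, and let $E_L$ be the result of surgery. The map $\pi_1(E-L)\to G$ factors through $\pi_1(E_L)$. Linking numbers split the first homology of the cover of $E-L$ as the sum of $A$ and a free module on the meridians of $L$. Therefore
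$$H_1(E_L;\mathbb Z\Gamma)=A\oplus{\rm coker}\,\lambda .$$
If $L$ is admissible, its ordinary linking matrix, which is the augmentation $\epsilon(\lambda)$, is unimodular. Hence $E_L$ is the exterior of a knot $K_L$ in a homology sphere, and (2) gives $K_L$ a marking.

(4) Every form $\lambda$ is the matrix of a link with null-homotopic components. To see this, start with a link in a ball in $E$ with linking matrix $\epsilon(\lambda)$. The off-diagonal entries of $\lambda-\epsilon(\lambda)$ are sums of terms $\pm(g-1)$, and the diagonal entries are sums of terms $\pm(g+g^{-1}-2)$. For each term on or above the diagonal, join the corresponding components by two cancelling clasps along parallel arcs. Then push one of the arcs repeatedly across $K$ until it represents $g$. This is possible because $\pi$ is generated by conjugates of $\mu$.

We write $K_\lambda$ for a knot obtained by surgery on such a link. If $K$ is ignored, the changes just made are isotopies of the link. Thus if $K\subset S^3$ and $\epsilon(\lambda)$ is the standard hyperbolic matrix, we may start with 0-framed Hopf links and obtain $K_\lambda\subset S^3$.

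*Proof of Theorem A:* Let $K=K_0$ be the $(2,9)$ torus knot. It is fibered, with fiber a surface $S$ of genus four, and $F=\pi^{(1)}=\pi_1(S)$. The regular Seifert fiber $\zeta=\mu^{18}\ell$ is central. The subgroup $F\times\langle\zeta\rangle$ has index 18 in $\pi$ and corresponds to the cover $S\times S^1$. Its image in $\Gamma$ is $P\times\langle\zeta\rangle$, where $P=[\Gamma,\Gamma]=F/F^{(n-1)}$.

We first check that each $K_\lambda$ has a map of the required kind. Let $V$ be the trace of the surgery, obtained from $E\times I$ by attaching $k$ two-handles. The attaching circles are null-homotopic, so the projection $E\times I\to E$ extends to a map $r:V\to E$. Its restriction to $E_L$ has degree one and induces the marking.

Use $\mathbb Z\Gamma$ coefficients. The kernel of $r_*$ is free of rank $k$ and lies in degree two. The homology of $(V,E_L)$ is also free of rank $k$ and lies in degree two, and the natural map from the first module to the second is $\lambda$. Since $\lambda$ is invertible, the exact sequence of $(V,E_L)$ shows that $E_L\to E$ is a homology equivalence.

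Next we define the invariant. Let $T={\rm Hom}(\mathbb Z^8,U(1))$. A continuous family of nonsingular hermitian matrices over $T$ has a *signature bundle* in $K^0(T)$, the difference of its positive and negative eigenbundles.

Let $\theta=(Q,\alpha)$ consist of a finite index subgroup $Q\subset P$ and a homomorphism $\alpha:Q\to\mathbb Z^8$. For $z\in T$, let $\chi_z$ be the character of $Q\times\langle\zeta\rangle$ which equals $z\circ\alpha$ on $Q$ and sends $\zeta$ to $-1$. Let $\rho_z$ be the induced unitary representation of $\Gamma$. For a form $\lambda$, the matrices $\rho_z(\lambda)$ are nonsingular and hermitian, and we put
$$s_\theta(\lambda)=\big\langle\,{\rm ch}\big({\rm signature\ bundle\ of}\ \rho_z(\lambda)\big),[T]\,\big\rangle .$$
This number is additive under block sum. It is an integer, because the Chern character of a bundle on a torus is integral.

We claim that the set $\{s_\theta(\lambda)\}\subset\mathbb Z$, taken over all $\theta$, depends only on the $S_n$-equivalence class of the unmarked knot $K_\lambda$. Suppose that $K_\lambda$ and $K_{\lambda'}$ are $S_n$-equivalent. Stack the trace for $\lambda$, the traces of the $n$-null moves, and the reversed trace for $\lambda'$. This gives a cobordism $W$ from $E$ to $E$ which is a product along the boundary. The projection $\phi:\pi\to\Gamma$ at the bottom extends to $\pi_1(W)$. At the top it restricts to $\psi\phi$, for some automorphism $\psi$ of $\Gamma$ fixing $\mu$ and $\ell$. In particular $\psi$ fixes $\zeta$ and preserves $P$.

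Given $\theta$, let $\hat W$ be the finite cover of $W$ corresponding to $Q\times\langle\zeta\rangle$. The homomorphism $\alpha\times{\rm id}$ defines a map $\hat W\to B\mathbb Z^8\times S^1$. The boundary of $\hat W$ covers $(S\cup-S)\times S^1$, and the circle factor lifts. Hence $\partial\hat W=\Sigma\times S^1$ for a closed surface $\Sigma$, and there the map has the form $f\times{\rm id}$. Since this map extends over $\hat W$, we have $f_*[\Sigma]\times[S^1]=0$, and so $f_*[\Sigma]=0$. Therefore $f$ extends over an oriented 3-manifold $Y$ bounded by $\Sigma$. Put
$$Z=\hat W\cup-(Y\times S^1).$$
This is a closed 4-manifold on which all the local systems $\chi_z$ are defined.

We compute their intersection forms. Since $\chi_z(\zeta)=-1$, the piece $Y\times S^1$, the two ends of $\hat W$, and its vertical boundary are all $\chi_z$-acyclic. Consider a trace attached to an acyclic level. Its homology lies in degree two and is freely generated by the lifted handles, and its intersection form is the twisted linking matrix of the attaching circles. If this matrix is nonsingular, then the next level is acyclic too.

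For the first trace the matrix is $\rho_z(\lambda)$, and for the last it is $-\rho_z(\psi\lambda')$. For an $n$-null move, the three Borromean rings bound surfaces in $H$, and $H$ lifts to the $\Gamma$-cover. The matrix is therefore
$$\begin{pmatrix}0&I\\ I&B_z\end{pmatrix},$$
with $B_z$ hermitian and continuous in $z$. This matrix is nonsingular, and deforming $B_z$ to zero shows that its signature bundle vanishes.

It follows that every level is acyclic. By the Mayer–Vietoris sequence, $H_*(Z;\chi_z)$ lies in degree two and is the orthogonal sum of the spaces just described. Its dimension is constant in $z$, so its signature bundle is the index of the family of twisted signature operators on $Z$.

By Lusztig's index formula [11], the Chern character of this index is obtained by integrating over $Z$ the product of a characteristic class of $Z$ with $e^x$, where $x\in H^1(Z;\mathbb Q)\otimes H^1(T;\mathbb Q)$. As $Z$ has dimension four, the result vanishes in degrees above four. Hence $s_\theta(\lambda)=s_\theta(\psi\lambda')$. The right side equals $s_{\theta'}(\lambda')$, where $\theta'=(\psi^{-1}Q,\alpha\psi)$. Since $\theta\mapsto\theta'$ is a bijection, the claim follows.

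It remains to find $\lambda$ and $\theta$ with $s_\theta(\lambda)\ne0$. We use the standard computation for free abelian groups: the Chern character of the signature bundle gives an isomorphism
$$L_4(\mathbb Z[\mathbb Z^8])\otimes\mathbb Q\ \cong\ H^0(T;\mathbb Q)\oplus H^4(T;\mathbb Q)\oplus H^8(T;\mathbb Q).$$
See Shaneson [16], Lusztig [11] and Rosenberg [15]. Choose a form $\lambda_0$ over $\mathbb Z[\mathbb Z^8]$ whose image is $c$ times the orientation class, with $c\neq0$. Then $\epsilon(\lambda_0)$ is even and unimodular with signature zero, so after an integral congruence it is the standard hyperbolic matrix.

We will map $\mathbb Z^8$ into the abelian subgroup $F^{(n-2)}/F^{(n-1)}$ of $P$. First observe that the cover of $S$ corresponding to $F^{(k)}$ contains a compact subsurface of genus four, for every $k\ge 0$. This is clear for $k=0$. Suppose that it holds for $k$, and choose in that cover a subsurface $R$ of genus two with one boundary component, with standard generators $u_1,v_1,u_2,v_2$. The homology of $R$ injects, so the next cover contains the universal abelian cover of $R$, which is a thickened cubical lattice in four dimensions. The boundaries of the unit squares in the $(u_1,u_2)$-plane and the $(v_1,v_2)$-plane meet only at the origin, and they cross there. Disjoint translates of this pair of curves give arbitrarily large genus.

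The group $F/F^{(n-2)}$ is residually finite, by Gruenberg [9]. So a compact genus four subsurface of its cover embeds in a finite cover $S_0$ of $S$, corresponding to a characteristic subgroup $F_0$ which contains $F^{(n-2)}$. We obtain elements $a_1,\dots,a_8\in F^{(n-2)}$ whose intersection matrix in $S_0$ is nonsingular. Put $Q=F_0/F^{(n-1)}$. Since $F^{(n-1)}\subset[F_0,F_0]$, we have $H_1(Q)=H_1(S_0)$.

Let $\lambda$ be the image of $\lambda_0$ under the homomorphism $\mathbb Z^8\to\Gamma$ which sends the basis to the $a_i$. The subgroup $Q\times\langle\zeta\rangle$ is normal in $\Gamma$; let $g$ range over a set of coset representatives. The restriction of $\rho_z$ to $Q$ is the sum of the characters $q\mapsto\chi_z(g^{-1}qg)$. Thus the signature bundle of $\rho_z(\lambda)$ is a sum of pullbacks of that of $\lambda_0$ under endomorphisms of $T$. Taking their degrees gives
$$s_\theta(\lambda)=c\sum_g\det\big(\alpha(g^{-1}a_1g),\dots,\alpha(g^{-1}a_8g)\big).$$
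This is nonzero for some $\alpha$, provided that
$$\xi=\sum_g\ g^{-1}a_1g\wedge\dots\wedge g^{-1}a_8g\ \in\ \Lambda^8H_1(S_0)$$
is nonzero.

Now $\pi$ acts on $H_1(S_0)$ by covering translations and by lifts of powers of the monodromy, so it preserves the intersection form. The Pfaffian of this form is a linear function on $\Lambda^8H_1(S_0)$ which takes the same nonzero value on every term of $\xi$. Hence $\xi\ne0$.

Finally, let $K_j\subset S^3$ be the knot given by (4) for the block sum of $j$ copies of $\lambda$. Let $d$ be the least nonzero value of $|s_\theta(\lambda)|$. The set attached to $K_0$ is $\{0\}$, and for $j\ge1$ the least nonzero absolute value in the set attached to $K_j$ is $jd$. So no two of these knots are $S_n$-equivalent. $\square$

*Proof of Corollary B:* Conant and Teichner [5] show that grope cobordism of a given rooted tree type is generated by surgeries on claspers of that type. It is therefore enough to see that surgery on a symmetric tree clasper of height $n+2$ is an $n$-null move.

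Let $v_0$ be the trivalent vertex next to the root, and let $v$ be a trivalent vertex next to $v_0$. Cut the three edges at $v$ by inserting Hopf-linked pairs of leaves, as in Habiro [10]. This leaves a Borromean surgery at $v$ and three outer tree claspers. Each outer clasper has a leaf bounding a disk which meets only the adjacent leaf at $v$. Surgery on it does not change the knot, and turns that adjacent leaf into a curve representing the iterated commutator of conjugates of its other leaves; see [5] and [8].

Two of the outer trees are symmetric of height $n$, and give elements of $\pi^{(n)}$. The third gives the commutator of a meridian with an element of $\pi^{(n+1)}$. So the surgery at $v$ is $n$-null. $\square$

*Proof of Theorem C:* If three spin manifolds over $BG$ have a common boundary, then
$$[X_1\cup-X_2]+[X_2\cup-X_3]=[X_1\cup-X_3].$$
A spin structure on the boundary of a homology handlebody extends, and does so uniquely, exactly when its quadratic function vanishes on the Lagrangian. Hence an $n$-null move changes $[E'\cup-E]$ by $[H'\cup-H]$, which comes from $BA$. Thus $\beta$ is well defined.

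We also need that every element coming from $BA$ can be added by $n$-null moves. The manifold $H'\cup-H$ is a 3-torus whose first homology is that of $H$. By choosing the leaves we can give it any map to $BA$, and by twisting the handles of $H$ we can give it any spin structure.

These tori generate $\Omega_3^{\rm spin}(BA)$. Indeed, $A$ is a union of finitely generated free abelian groups, and a torus splits stably as a wedge of spheres. Moreover $\Omega_3^{\rm spin}=0$, while $\Omega_1^{\rm spin}$ and $\Omega_2^{\rm spin}$ are generated by a circle and a torus.

Define the action by $K'\mapsto K'_\lambda$. By Theorem D the choice of link does not matter. The link can be chosen to miss the handlebody of a given $n$-null move, and the move preserves its matrix, so the operation is defined on $\mathcal S$. A link for $\lambda\oplus\lambda'$ may be surgered in two stages, and the first stage does not change the matrix of the second. Hence block sum corresponds to composition.

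An integral form is realized by a link in a ball, and acts trivially by (1). Elementary congruences are realized by handle slides. Multiplication of a basis vector by $\pm g$ is a change of orientation and of lift. These operations generate all congruences after stabilization, because the Whitehead group of the torsion-free solvable group $\Gamma$ vanishes, by Wegner [19]. We therefore have an action of $L_4(\mathbb Z\Gamma)/L_4(\mathbb Z)$. It preserves $\beta$, since the trace of an admissible link is spin and maps to $BG$.

Conversely, suppose that $\beta(K')=\beta(K'')$. After $n$-null moves on $K'$, we may assume that $E''\cup-E'$ bounds a connected spin manifold $W$ over $BG$. Regard $W$ as a cobordism from $E'$ to $E''$ which is a product along the boundary. Give it a handle decomposition without handles of index zero or four.

Since $\pi_1(E')\to G$ is onto, each one-handle is traversed by a circle which passes over it once, misses the other one-handles, and is trivial in $G$. Surgery on this circle, with the framing that preserves the spin structure, replaces the one-handle by a two-handle. Turn $W$ over and treat the three-handles in the same way.

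Now $W$ is the trace of a framed link $L\subset E'$. Its components are trivial in $G$, and its framings are even because $W$ is spin. The marking of $K''$ is an isomorphism, so by (3) the matrix $\lambda$ of $L$ has zero cokernel. A hermitian matrix with a one-sided inverse is invertible. Thus $L$ is admissible and $K''=K'_L$ as marked knots, which completes the proof. $\square$

*Proof of Theorem D:* We use one operation repeatedly. Let $H\subset E$ be a handlebody of any genus such that $\pi_1(H)$ maps into $\pi^{(n)}$, and suppose that $L$ meets $H$ in arcs. Embed $H$ in $S^3$ and close up the arcs by disjoint arcs in $\partial H$. Replace $L\cap H$ by arcs with the same endpoints, such that the resulting closed curves have the same classes in $H_1(H)$ and the same pairwise linking numbers. Frame the new arcs so that the self-linking numbers agree as well. Call this a *replacement in $H$*. We claim that it changes neither the matrix of $L$ nor the class of $K_L$ in $\mathcal S$.

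Let $X$ and $X'$ be the exteriors in $H$ of the old and the new arcs. They are homology handlebodies, and the framings identify their boundaries. By Alexander duality, the class in $H_1(X)$ of a boundary curve is determined by its linking numbers with the closed-up arcs and with the cycles in $S^3-H$. Our assumptions say that these numbers are the same for $X$ and $X'$. So the Lagrangians agree, and by (1), $X'$ is obtained from $X$ by Borromean surgeries.

These surgeries lift to the $\Gamma$-cover, so they preserve the matrix. In $E_L$ they are $n$-null moves. They carry one marking to the other, because both markings are determined by the surjection $\pi_1(E-(L\cup H))\to G$. This proves the claim.

Each component $L_i$ represents a product of commutators of elements of $\pi^{(n)}$. Hence there is an embedded surface $\Sigma\subset E-L$ with one boundary component, with $\pi_1(\Sigma)$ mapping into $\pi^{(n)}$, such that a band sum of $L_i$ with $\partial\Sigma$ is null-homotopic. Forming the band sum is a replacement in a neighborhood of $\Sigma$ and the band. We may therefore assume that all the components of $L$ and $L'$ are null-homotopic.

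There is now a homotopy from $L$ to $L'$ which carries the chosen lifts to the chosen lifts. By general position, $L'$ is obtained from $L$ by crossing changes along disjoint arcs with ends on $L$, which we call chords. A chord from $L_i$ to $L_j$ has a sign and a label $g\in\Gamma$. If $i\ne j$, it changes $\lambda_{ij}$ by $\pm g$. If $i=j$, it changes $\lambda_{ii}$ by $\pm(g+g^{-1})$, up to an integer. The two matrices are equal and $\Gamma$ has no involutions. So, apart from chords which join a component to itself and have label 1, the chords can be oriented and paired so that the two chords of a pair join the same components, have the same label, and have opposite signs.

We may exchange two adjacent endpoints which belong to different chords. Indeed, a neighborhood of the two chords and the segment between these endpoints is a ball meeting the link in three arcs. The exchange preserves their linking numbers, so it is a replacement.

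By such exchanges, make the initial points of a given pair adjacent, and make its terminal points adjacent. A neighborhood of the two chords and the two short segments is then a solid torus whose core is trivial in $\Gamma$. It meets the link in two arcs. Undoing both crossing changes preserves their homology classes and their linking number, so it is a replacement.

For a chord from a component to itself with label 1, make its two endpoints adjacent. A neighborhood of the chord and the segment between them is again a solid torus whose core is trivial in $\Gamma$. It meets the link in a single arc, so undoing this crossing change is also a replacement.

When all the chords have been removed we have reached $L$. The framings agree, since they are determined by the matrix. $\square$
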